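\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ok}{\overline{k}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[An elementary proof of the $v$-adic vanishing principle]{On the $v$-adic vanishing of Carlitz multiple polylogarithms: an elementary proof}
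\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Mishiba proved that a $v$-adic Carlitz multiple polylogarithm and its truncations all vanish at an algebraic point exactly when an associated point of a $t$-module is torsion. Their proof depends on a $v$-adic transcendence theorem of Yu. We give a short proof of the full statement that quotes no transcendence theorem and constructs no auxiliary function. It applies the product formula to hyperderivatives of the tails of the logarithm series.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
At an even integer $n\geq 2$, the number $\zeta(n)$ is a rational multiple of $(2\pi\sqrt{-1})^{n}$ and its $p$-adic counterpart is zero. At an odd integer $n\geq 3$ the first property fails, and the second is expected to fail with it. Over function fields this agreement between the infinite place and the finite places is a theorem, which Chang and Mishiba~\cite{CM19} extended to Carlitz multiple polylogarithms (CMPLs). Our aim is to prove their $v$-adic theorem from first principles.

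\subsection{Depth one}
Let $k=\FF_q(\theta)$, let $v$ be a finite place of $k$, and let $\tilde{\pi}$ be a fundamental period of the Carlitz module $\bC$. When $q-1$ divides $n$, the Carlitz zeta value at $n$ lies in $k\tilde{\pi}^{n}$~\cite{Ca35} and its $v$-adic analogue is zero~\cite{Go79}. Anderson and Thakur~\cite{AT90} expressed these zeta values, and the Carlitz polylogarithms, through the last coordinate of the logarithm of $\bC^{\otimes n}$. Yu~\cite{Yu91} then obtained both converses. His $v$-adic tool is \cite[Thm.~3.7]{Yu91}: a nonzero vector whose $v$-adic exponential is an algebraic point of $\bC^{\otimes n}$ has a transcendental last coordinate.

\subsection{Arbitrary depth}
To $\fs=(s_1,\ldots,s_r)\in\NN^r$ and $\bu=(u_1,\ldots,u_r)\in(\ok^{\times})^r$, Chang, Papanikolas and Yu~\cite{CPY19} attached a $t$-module $G$ and a point $\bv\in G(\ok)$. Under a bound on the $|u_\ell|_\infty$, they showed that $\bv$ is torsion exactly when the $\infty$-adic value $\Li_{\fs}(\bu)$ is \emph{Eulerian}, that is, lies in $k\tilde{\pi}^{s_1+\cdots+s_r}$. The main theorem of \cite{CM19}, which is Theorem~\ref{T:main} below, says that if all $|u_\ell|_v\leq 1$, then
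\[
\bv\text{ is torsion}\quad\Longleftrightarrow\quad
\Li_{(s_\ell,\ldots,s_r)}(u_\ell,\ldots,u_r)_v=0\ \text{ for }1\leq\ell\leq r.
\]

The difficult implication is from right to left. In \cite{CM19} it is obtained by computing entries of the coefficients of $\log_G$, filtering $G$ with quotients $\bC^{\otimes n}$, and applying Yu's theorem to each quotient. Later papers give fuller formulas for $\log_G$~\cite{CGM19,Ch20,GN20}. Independence results that go beyond the vanishing principle are now known too. Those of Chen~\cite{Ch23}, Tsui~\cite{Ts26} and Matsuzuki~\cite{M26} use Chen's $v$-adic version of the criterion of Anderson, Brownawell and Papanikolas, and those of Adam and Estienne, as reported in \cite{Ts26}, use Mahler's method. Every route to the difficult implication that we know of thus passes through a general transcendence theorem proved with auxiliary functions.

Our argument runs as follows. The $r$ relevant coordinates of $\log_G(\bx)$ have normalized tails $y_n(\bx)$, which satisfy a first order recursion. If these coordinates vanish, the recursion makes $y_n(\bx)$ algebraic, of logarithmic height $O(q^n)$. By the pigeonhole principle, some multiple $\bx'=[a]\bx$ is as close to $0$ as we please. The tails $y_n(\bx')$ are then very small, and they differ from $a(\theta)y_n(\bx)$ by terms that a hyperderivative of fixed order kills. Such a hyperderivative of $y_n(\bx')$ is too small for its height, so it is zero. The recursion lets us lower the order to $0$, and we find $\bx'=0$.

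This replaces Yu's theorem by the one-page proof of Proposition~\ref{P:torsion}, which uses only textbook facts about function fields. It treats all places $v$ and all depths at once, and allows inseparable points. The exponential of $G$, the filtration of $G$ and the reduction of $\bC^{\otimes n}$ modulo $v$ play no part, and a telescoping sum replaces the computation of coefficients. The $\infty$-adic theorems of \cite{C14,CPY19} are not reproved. As in \cite{CM19}, they are quoted only to deduce Corollary~\ref{C:Eulerian}.

Several of the ingredients come from earlier work. The definitions in \S\ref{S:G} and \S\ref{S:values}, and the passage between star and non-star values, are those of \cite{CM19}. The $y_n$ are essentially values of twists of the deformation series in \cite{P08,C14,CGM19}, and formula~\eqref{E:lambda} is a compact form of one in \cite[\S3.2]{Ch20}. Our use of operators that are linear over $q^n$th powers was suggested by Christol's theorem~\cite{Chr79}, which Allouche~\cite{Al90} and Berth\'e~\cite{B93} applied to $\tilde{\pi}$ and to zeta values. Applying Liouville's inequality along a Frobenius recursion is a feature of Mahler's method, which Denis~\cite{D06} used for Carlitz logarithms. Differentiating before applying that inequality goes back to Kolchin~\cite{K59}, and hyperderivatives of logarithms are studied in \cite{BD00,NP21}.

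\section{Preliminaries}

\subsection{Notation}
The following symbols are used throughout.

\medskip
\begin{tabular}{l@{\ $=$\ }p{4in}}
$A$, $k$ & $\FF_q[\theta]$ and $\FF_q(\theta)$, of characteristic $p$.\\
$v$ & a monic prime of $A$, with absolute value $|\cdot|_v$.\\
$\CC_v$ & the completed algebraic closure of the completion $k_v$.\\
$\ok$ & the field of elements of $\CC_v$ algebraic over $k$.\\
$b_n$ & $\theta-\theta^{q^n}$, for $n\geq 0$.\\
$L_n$ & $b_1b_2\cdots b_n$, with $L_0=1$.\\
$M^{(n)}$ & the matrix $M$ with every entry raised to the power $q^n$.\\
$|M|_v$ & the largest absolute value of an entry of $M$.\\
$K^{(n)}$ & the subfield of $q^n$th powers in a field $K\supseteq\FF_q$.
\end{tabular}

\subsection{The polylogarithm series}\label{S:series}
For $\fs=(s_1,\ldots,s_r)\in\NN^r$, the CMPL of \cite{C14} is
\[
\Li_{\fs}(z_1,\ldots,z_r):=\sum_{i_1>\cdots>i_r\geq0}
\frac{z_1^{q^{i_1}}\cdots z_r^{q^{i_r}}}{L_{i_1}^{s_1}\cdots L_{i_r}^{s_r}}.
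\]
Summing over $i_1\geq\cdots\geq i_r\geq 0$ instead gives the star variant $\Li^{\star}_{\fs}$. For the empty index, both are taken to be $1$.

\subsection{Hyperderivatives}\label{S:hyper}
Let $K\subset\ok$ be a finite extension of $k$. Write $\theta=\vartheta^{e}$ with $\vartheta\in K$, where $e$ is the largest power of $p$ for which this is possible. (If $K/k$ is separable, then $e=1$.) Since $\vartheta$ is not a $p$th power in $K$, the extension $K/\FF_q(\vartheta)$ is separable. We also have $[K:K^{(n)}]=q^n$; for both facts see \cite[Prop.~3.10.2]{St09}. By Hensel's lemma, $\vartheta\mapsto\vartheta+X$ extends to an $\FF_q$-algebra homomorphism
\[
K\longrightarrow K[\![X]\!],\qquad z\longmapsto\sum_{j\geq0}\partial_j(z)X^j,
\qquad\text{with }\partial_0(z)=z.
\]
The maps $\partial_j$ are the \emph{hyperderivatives} of $K$, and we apply them to vectors entrywise. They satisfy $\partial_j(\vartheta^i)=\binom{i}{j}\vartheta^{i-j}$ and the Leibniz rule $\partial_j(zz')=\sum_{i=0}^{j}\partial_i(z)\partial_{j-i}(z')$.

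\begin{lemma}\label{L:hyper}
The map $\partial_j$ is $K^{(n)}$-linear whenever $q^n>j$. Moreover, there is a constant $\kappa_j$ such that $|\partial_j(z)|_v\leq\kappa_j|z|_v$ for all $z\in K$.
\end{lemma}

\begin{proof}
The image of $z^{q^n}$ in $K[\![X]\!]$ is congruent to $z^{q^n}$ modulo $X^{q^n}$, which gives the linearity. Fix $n$ with $q^n>j$ and a uniformizer $\varpi\in K$ for $|\cdot|_v$. The nonzero terms of a sum $\sum_{0\leq i<q^n}\alpha_i\varpi^i$ with $\alpha_i\in K^{(n)}$ have distinct valuations. Hence these $\varpi^i$ form a basis of $K$ over $K^{(n)}$, and the sum has absolute value $\max_i|\alpha_i\varpi^i|_v$. So we may take $\kappa_j=\max_{0\leq i<q^n}|\partial_j(\varpi^i)/\varpi^i|_v$.
\end{proof}

\section{The logarithm and its tails}

\subsection{The $t$-module $G$ and the point $\bv$}\label{S:G}
For the rest of the paper, $\fs\in\NN^r$ and $\bu\in(\ok^{\times})^r$ are given, with $|u_\ell|_v\leq1$ for all $\ell$. Put $d_\ell:=s_\ell+\cdots+s_r$ and $d:=d_1+\cdots+d_r$. Let $J$ be the $r\times r$ matrix with $u_1,\ldots,u_{r-1}$ just above the diagonal and zeros elsewhere, and put $U:=(I+J)^{-1}$. Thus $U$ is upper triangular, with $(\ell,m)$ entry $(-1)^{m-\ell}u_\ell\cdots u_{m-1}$ for $\ell\leq m$.

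We label the coordinates of $\bx\in\GG_a^d$ lexicographically as $x_{\ell,h}$, where $1\leq\ell\leq r$ and $1\leq h\leq d_\ell$, and we put $c(\bx):=(x_{1,1},\ldots,x_{r,1})^{\tr}$. The $t$-module $G$ is $\GG_a^d$ with the $\FF_q$-linear action $a\mapsto[a]$ of $\FF_q[t]$ determined by
\begin{equation}\label{E:action}
([t]\bx)_{\ell,h}=
\begin{cases}
\theta x_{\ell,h}+x_{\ell,h+1}&\text{if }h<d_\ell,\\
\theta x_{\ell,h}+\bigl(U\,c(\bx)^{(1)}\bigr)_\ell&\text{if }h=d_\ell.
\end{cases}
\end{equation}
This is the operator $\theta I+N+E\tau$ of \cite[\S3.1]{CM19}, written in coordinates. Its linear part is $\theta I+N$, where $N$ is the nilpotent shift within each block. The point $\bv\in G(\ok)$ has $(-1)^{r-\ell}u_\ell\cdots u_r$ in position $(\ell,d_\ell)$ for each $\ell$, and zeros elsewhere.

The logarithm of $G$ is the formal series $\log_G(\bx)=\sum_{i\geq0}P_i\bx^{(i)}$ with $P_0=I$ and $\log_G([t]\bx)=(\theta I+N)\log_G(\bx)$; see \cite{A86}. We only need its coordinates in the positions $(\ell,d_\ell)$, which we collect in a column $\lambda=(\lambda_1,\ldots,\lambda_r)^{\tr}$. The corresponding rows of $N$ are zero, so $\lambda([t]\bx)=\theta\lambda(\bx)$ as formal series.

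\subsection{The tails}
For $n\geq0$ put
\[
B_n:=\diag\bigl(b_n^{d_1},\ldots,b_n^{d_r}\bigr),\qquad
f_n(\bx):=\Bigl(\sum_{h=1}^{d_\ell}x_{\ell,h}^{q^n}\,b_n^{d_\ell-h}\Bigr)_{1\leq\ell\leq r},
\]
the latter being a column. In particular $B_0=0$ and $f_0(\bx)=(x_{\ell,d_\ell})_\ell$. Substituting \eqref{E:action} and using $\theta^{q^n}+b_n=\theta$, we get
\begin{equation}\label{E:f}
f_n([t]\bx)=\theta f_n(\bx)-B_n\,c(\bx)^{(n)}+U^{(n)}c(\bx)^{(n+1)}.
\end{equation}
For $n\geq1$, the $n$th \emph{tail} is the series
\[
y_n(\bx):=\sum_{i\geq n}W_{n,i}\,f_i(\bx),\qquad
W_{n,i}:=B_n^{-1}U^{(n)}B_{n+1}^{-1}\cdots U^{(i-1)}B_i^{-1},
\]
where $W_{n,n}=B_n^{-1}$.

\begin{proposition}\label{P:tails}
Let $\bx\in G(\CC_v)$ with $|\bx|_v<\eps<1$. Then $\lambda(\bx)$ and all $y_n(\bx)$ converge, and $|y_n(\bx)|_v\leq\eps^{q^n}$ for all large $n$. For $n\geq1$ we have
\begin{align}
B_n\,y_n(\bx)&=f_n(\bx)+U^{(n)}y_{n+1}(\bx),\label{E:rec}\\
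y_n([t]\bx)&=\theta\,y_n(\bx)-c(\bx)^{(n)},\label{E:t}\\
\lambda(\bx)&=f_0(\bx)+U\,y_1(\bx).\label{E:lambda}
\end{align}
Furthermore, $\lambda([a]\bx)=a(\theta)\lambda(\bx)$ for all $a\in\FF_q[t]$.
\end{proposition}

\begin{proof}
For $i\geq1$ the polynomial $b_i$ is squarefree, so $|b_i|_v\geq|v|_v$. Hence
\[
|W_{n,i}f_i(\bx)|_v\leq|v|_v^{-d_1i}\,|\bx|_v^{q^i},
\]
and the right side is at most $\eps^{q^i}$ for large $i$. This proves the convergence of $y_n(\bx)$ and the bound. The same holds at $[t]\bx$, since $|[t]\bx|_v\leq|\bx|_v$.

The following computations are valid both for formal series and at the point $\bx$. Splitting off the first term of $y_n$ gives \eqref{E:rec}. By \eqref{E:f} and the relation $W_{n,i}U^{(i)}=W_{n,i+1}B_{i+1}$,
\[
y_n([t]\bx)-\theta y_n(\bx)
=\sum_{i\geq n}\Bigl(W_{n,i+1}B_{i+1}\,c(\bx)^{(i+1)}-W_{n,i}B_i\,c(\bx)^{(i)}\Bigr),
\]
which telescopes to \eqref{E:t}. Put $\mu:=f_0+Uy_1$. Then \eqref{E:f} for $n=0$ and \eqref{E:t} for $n=1$ give $\mu([t]\bx)=\theta\mu(\bx)$.

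It remains to show that $\lambda=\mu$ as formal series. Otherwise $\lambda-\mu$ has a lowest term $R\bx^{(i)}$ with $R\neq0$, and $i\geq1$ because both series begin with $f_0(\bx)$. Their common functional equation gives $R(\theta^{q^i}I+N)=\theta R$. This is impossible, since $N-b_iI$ is invertible.
\end{proof}

\section{Continuation to the closed unit polydisc}

\subsection{The $v$-adic values}\label{S:values}

\begin{lemma}\label{L:small}
Let $\bx\in G(\ok)$ with $|\bx|_v\leq1$, and let $0<\eps\leq1$. Then $|[a]\bx|_v<\eps$ for some nonzero $a\in\FF_q[t]$.
\end{lemma}

\begin{proof}
Take a finite extension of $k$ containing the coordinates of $\bu$ and $\bx$. Let $\mathcal{O}$ be its valuation ring for $|\cdot|_v$, and put $\mathfrak{a}:=\{z\in\mathcal{O}:|z|_v<\eps\}$. The action \eqref{E:action} has coefficients in $\mathcal{O}$, so $(\mathcal{O}/\mathfrak{a})^d$ is an $\FF_q[t]$-module. Being finite, it is killed by some $a\neq0$.
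\end{proof}

\begin{definition}[{\cite[Defs.~4.1.2 and 4.2.3]{CM19}}]\label{D:values}
Choose a nonzero $a\in\FF_q[t]$ with $|[a]\bv|_v<1$. For $1\leq\ell\leq r$, put
\[
\Li^{\star}_{(s_r,\ldots,s_\ell)}(u_r,\ldots,u_\ell)_v:=(-1)^{r-\ell}\,\frac{\lambda_\ell([a]\bv)}{a(\theta)}.
\]
The non-star values are determined, by induction on the depth, by
\begin{equation}\label{E:star}
\sum_{m=\ell}^{r+1}(-1)^m\Li_{(s_\ell,\ldots,s_{m-1})}(u_\ell,\ldots,u_{m-1})_v\,
\Li^{\star}_{(s_r,\ldots,s_m)}(u_r,\ldots,u_m)_v=0.
\end{equation}
\end{definition}

Two choices $a$ and $a'$ give the same values, since by Proposition~\ref{P:tails} each gives the same values as $aa'$. Because $U$ is upper triangular, \eqref{E:action} and \eqref{E:lambda} show that $\lambda_\ell([a]\bv)$ equals the quantity $\lambda_1([a]\bv)$ formed from $(s_\ell,\ldots,s_r)$ and $(u_\ell,\ldots,u_r)$. So the notation is unambiguous.

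\subsection{Two compatibilities}
The next two remarks explain the definition. They are not used in the proofs that follow.

\begin{remark}
In \cite{CM19} the requirement on $a$ is that $\log_G$ converge at $\bx=[a]\bv$. Any such $a$ meets our requirement, so the values there are the values here. Indeed, $(UW_{1,i})^{-1}$ has integral entries, so convergence forces $f_i(\bx)\to0$. The $\ell$th entry of $f_i(\bx)$ is $g^{(i)}(\theta)$, where $g(t)=\sum_hx_{\ell,h}(t-\theta)^{d_\ell-h}$ and the twist acts on coefficients. Along $i=n!$ it tends to $\bar{g}(\theta)$, where $\bar{g}\in\overline{\FF}_q[t]$ is the reduction of $g$. As $\theta$ is transcendental over $\overline{\FF}_q$, we get $\bar{g}=0$ for each $\ell$, that is, $|\bx|_v<1$.
\end{remark}

\begin{remark}
On the open unit polydisc, the definition returns the series of \S\ref{S:series}. Suppose that $|u_r|_v<1$, so that we may take $a=1$. Put $T_{0,\ell}:=\lambda_\ell(\bv)$ and $T_{n,\ell}:=y_n(\bv)_\ell/L_{n-1}^{d_\ell}$ for $n\geq1$, and put $T_{n,r+1}:=-1$ for $n\geq0$. Since $(I+J^{(n)})f_n(\bv)=(0,\ldots,0,u_r^{q^n})^{\tr}$, equations \eqref{E:rec} and \eqref{E:lambda} become
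\[
T_{n+1,\ell}-T_{n,\ell}=u_\ell^{q^n}L_n^{-s_\ell}\,T_{n,\ell+1}\qquad(n\geq0,\ 1\leq\ell\leq r).
\]
For $\ell\leq r$ we have $T_{n,\ell}\to0$, so $T_{n,\ell}=-\sum_{i\geq n}u_\ell^{q^i}L_i^{-s_\ell}T_{i,\ell+1}$. Iterating this identifies $(-1)^{r-\ell}T_{0,\ell}$ with the star series. If all $|u_m|_v<1$, we may instead iterate $T_{n,\ell}=T_{0,\ell}+\sum_{i<n}u_\ell^{q^i}L_i^{-s_\ell}T_{i,\ell+1}$ and let $n\to\infty$. This shows that the series satisfy \eqref{E:star}.
\end{remark}

\section{The vanishing principle}

\subsection{A torsion criterion}
For $r=1$, the following statement is a form of Yu's theorem.

\begin{proposition}\label{P:torsion}
Let $\bx\in G(\ok)$ with $|\bx|_v<1$. If all entries of $\lambda(\bx)$ lie in $\ok$, then $\bx$ is an $\FF_q[t]$-torsion point.
\end{proposition}

\begin{proof}
Let $S$ be the finite set consisting of $\theta$ and the coordinates of $\bu$, $\bx$ and $\lambda(\bx)$. Put $K:=\FF_q(S)$, and take $\vartheta$, $e$ and $\partial_j$ as in \S\ref{S:hyper}. Normalize the absolute values $|\cdot|_w$ at the places $w$ of $K$ so that the product formula holds and $|\cdot|_v$ is one of them. Put
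\[
H_w:=\max\{1,\,|\alpha|_w:\alpha\in S\},\qquad H:=\prod_wH_w,\qquad C:=d_1+1.
\]
Fix $0<\eps<H^{-C}$. By Lemma~\ref{L:small}, there is a nonzero $a\in\FF_q[t]$ such that $\bx':=[a]\bx$ satisfies $|\bx'|_v<\eps$. We shall show that $\bx'=0$.

\smallskip
\emph{Step 1: the tails lie in $K^r$.}
By \eqref{E:lambda} and \eqref{E:rec},
\begin{align*}
y_1(\bx)&=(I+J)\bigl(\lambda(\bx)-f_0(\bx)\bigr),\\
y_{n+1}(\bx)&=(I+J^{(n)})\bigl(B_ny_n(\bx)-f_n(\bx)\bigr).
\end{align*}
Hence each entry of $y_n(\bx)$ is a polynomial over $\FF_q$ in the elements of $S$, of total degree at most $Cq^n$. Indeed, the degree is at most $2$ for $n=1$. The entries of $B_n$ and $f_n(\bx)$ have degree at most $d_1q^n$, so the bound for $n$ gives the bound $q^n+d_1q^n+Cq^n\leq Cq^{n+1}$ for $n+1$.

Next, repeated use of \eqref{E:t} gives
\begin{equation}\label{E:a}
y_n(\bx')=a(\theta)\,y_n(\bx)-\sum_{0\leq i<\deg a}\theta^i\,c_i^{(n)}
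\end{equation}
for certain $c_i\in K^r$. In particular $y_n(\bx')\in K^r$.

\smallskip
\emph{Step 2: for each $j\geq e\deg a$, we have $\partial_jy_n(\bx')=0$ for all large $n$.}
Fix such a $j$ and let $q^n>j$. The entries of the sum in \eqref{E:a} are polynomials in $\vartheta$ over $K^{(n)}$ of degree less than $j$, so $\partial_j$ kills them. Thus
\[
\partial_j\,y_n(\bx')=\partial_j\bigl(a(\theta)\,y_n(\bx)\bigr).
\]
Let $z$ be an entry of this vector. We estimate $z$ at $v$ from the left side. By Lemma~\ref{L:hyper} and Proposition~\ref{P:tails},
\[
|z|_v\leq\kappa_j\,\eps^{q^n}\qquad\text{for large }n.
\]
At the other places we use the right side. By the Leibniz rule, $\partial_j$ takes a product of elements of $S$ to a sum of products in each of which at most $j$ factors have been differentiated. So Step~1 gives
\[
|z|_w\leq\gamma_w^{\,j}\,H_w^{Cq^n+\deg a},\qquad
\gamma_w:=\max\{1,\,|\partial_i(\alpha)|_w:\alpha\in S,\ i\leq j\}.
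\]
The numbers $\gamma_w$ do not depend on $n$, and almost all of them equal $1$. Therefore
\[
\prod_w|z|_w\leq\Bigl(\kappa_j\,H^{\deg a}\prod_w\gamma_w^{\,j}\Bigr)\bigl(\eps H^{C}\bigr)^{q^n}<1
\]
for large $n$, and then $z=0$ by the product formula.

\smallskip
\emph{Step 3: lowering the order.}
By Step~2 there is a least integer $m\geq0$ such that, for each $j\geq m$, we have $\partial_jy_n(\bx')=0$ for all large $n$. Suppose that $m>0$. The $\ell$th row of \eqref{E:rec} at $\bx'$ is
\[
\bigl(\vartheta^{e}-\theta^{q^n}\bigr)^{d_\ell}\,y_n(\bx')_\ell
=f_n(\bx')_\ell+\bigl(U^{(n)}y_{n+1}(\bx')\bigr)_\ell.
\]
Apply $\partial_j$ to it, with $j:=m-1+ed_\ell$ and $n$ large. The first term on the right is killed, being a polynomial in $\vartheta$ over $K^{(n)}$ of degree less than $ed_\ell\leq j$. The second is killed because $j\geq m$ and $U^{(n)}$ has entries in $K^{(n)}$. On the left, the first factor $b_n^{d_\ell}$ is a monic polynomial in $\vartheta$ over $K^{(n)}$ of degree $ed_\ell$. Hence
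\[
0=\sum_{i=0}^{ed_\ell}\partial_i\bigl(b_n^{d_\ell}\bigr)\,\partial_{j-i}\,y_n(\bx')_\ell
=\partial_{m-1}\,y_n(\bx')_\ell,
\]
since $j-i\geq m$ whenever $i<ed_\ell$. This holds for every $\ell$ and all large $n$, which contradicts the minimality of $m$.

So $m=0$, and $y_n(\bx')=0$ for all large $n$. By \eqref{E:rec}, also $f_n(\bx')=0$ for all large $n$. Taking $q^n$th roots, we see that each polynomial $\sum_hx'_{\ell,h}X^{d_\ell-h}$ vanishes at infinitely many of the distinct points $\theta^{1/q^n}-\theta$. Therefore $\bx'=0$.
\end{proof}

\subsection{The theorem of Chang and Mishiba}

\begin{theorem}[{\cite[Thm.~5.1.2]{CM19}}]\label{T:main}
Let $v$ be any monic prime of $A$, let $\fs\in\NN^r$, and let $\bu\in(\ok^{\times})^r$ satisfy $|u_\ell|_v\leq1$ for all $\ell$. Each of the conditions below implies the other two.
\begin{enumerate}
\item[(i)] $\Li_{(s_\ell,\ldots,s_r)}(u_\ell,\ldots,u_r)_v=0$ for $1\leq\ell\leq r$.
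\item[(ii)] $\Li^{\star}_{(s_r,\ldots,s_\ell)}(u_r,\ldots,u_\ell)_v=0$ for $1\leq\ell\leq r$.
\item[(iii)] The point $\bv\in G(\ok)$ is $\FF_q[t]$-torsion.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Leftrightarrow$(ii). If $\Li^{\star}_{(s_r,\ldots,s_m)}(u_r,\ldots,u_m)_v=0$ for $\ell<m\leq r$, then \eqref{E:star} reduces to
\[
\Li_{(s_\ell,\ldots,s_r)}(u_\ell,\ldots,u_r)_v=(-1)^{r-\ell}\Li^{\star}_{(s_r,\ldots,s_\ell)}(u_r,\ldots,u_\ell)_v.
\]
This gives (ii)$\Rightarrow$(i) at once, and (i)$\Rightarrow$(ii) by descending induction on $\ell$.

(iii)$\Rightarrow$(ii). In Definition~\ref{D:values}, choose $a$ with $[a]\bv=0$.

(ii)$\Rightarrow$(iii). With $a$ as in Definition~\ref{D:values}, condition (ii) says that $\lambda([a]\bv)=0$. By Proposition~\ref{P:torsion}, the point $[a]\bv$ is torsion, and hence so is $\bv$.
\end{proof}

To compare with the infinite place, fix an embedding of $\ok$ into an algebraic closure of $\FF_q(\!(1/\theta)\!)$.

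\begin{corollary}[{\cite[Cor.~5.1.3]{CM19}}]\label{C:Eulerian}
Suppose in addition that $|u_\ell|_\infty<|\theta|_\infty^{s_\ell q/(q-1)}$ for all $\ell$. Then the conditions of Theorem~\ref{T:main} hold if and only if the $\infty$-adic number $\Li_{\fs}(\bu)/\tilde{\pi}^{s_1+\cdots+s_r}$ lies in $\ok$.
\end{corollary}

\begin{proof}
Put $B(t):=\diag((t-\theta)^{d_1},\ldots,(t-\theta)^{d_r})$. The $\FF_q[t]$-module $\Ext^1(\mathbf{1},M')$ of \cite{CPY19} is
\[
\mathcal{E}:=\ok[t]^r\big/\bigl\{B(t)g-Ug^{(1)}:g\in\ok[t]^r\bigr\}.
\]
We quote two results that hold under the stated bounds. The ratio lies in $\ok$ if and only if it lies in $k$~\cite[Thm.~5.4.3]{C14}. It lies in $k$ if and only if the class $\xi$ of $B(t)(0,\ldots,0,u_r^{1/q})^{\tr}$ is torsion in $\mathcal{E}$ (\cite[Thm.~4.3.2 and Rmk.~4.3.3]{CPY19}; for $r=1$ see also \cite{AT90,Yu91}).

Consider the map $G(\ok)\to\mathcal{E}$ sending $\bx$ to $\bigl(\sum_hx_{\ell,h}(t-\theta)^{d_\ell-h}\bigr)_\ell$. It is $\FF_q[t]$-linear by \eqref{E:action}. It is injective: if $g\neq0$ and $g_\ell$ is an entry of largest degree, then the $\ell$th entry of $B(t)g-Ug^{(1)}$ has degree at least $d_\ell$. It sends $\bv$ to the class of $U(0,\ldots,0,u_r)^{\tr}$, which is $\xi$. So $\xi$ is torsion exactly when condition (iii) holds.
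\end{proof}

\begin{thebibliography}{CGM19}

\bibitem[Al90]{Al90} J.-P. Allouche, \emph{Sur la transcendance de la s\'erie formelle $\Pi$}, S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 103--117.

\bibitem[A86]{A86} G. W. Anderson, \emph{$t$-motives}, Duke Math. J. \textbf{53} (1986), 457--502.

\bibitem[AT90]{AT90} G. W. Anderson and D. S. Thakur, \emph{Tensor powers of the Carlitz module and zeta values}, Ann. of Math. (2) \textbf{132} (1990), 159--191.

\bibitem[B93]{B93} V. Berth\'e, \emph{Fonction $\zeta$ de Carlitz et automates}, J. Th\'eor. Nombres Bordeaux \textbf{5} (1993), 53--77.

\bibitem[BD00]{BD00} W. D. Brownawell and L. Denis, \emph{Linear independence and divided derivatives of a Drinfeld module II}, Proc. Amer. Math. Soc. \textbf{128} (2000), 1581--1593.

\bibitem[Ca35]{Ca35} L. Carlitz, \emph{On certain functions connected with polynomials in a Galois field}, Duke Math. J. \textbf{1} (1935), 137--168.

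\bibitem[C14]{C14} C.-Y. Chang, \emph{Linear independence of monomials of multizeta values in positive characteristic}, Compos. Math. \textbf{150} (2014), 1789--1808.

\bibitem[CGM19]{CGM19} C.-Y. Chang, N. Green and Y. Mishiba, \emph{Taylor coefficients of Anderson--Thakur series and explicit formulae}, arXiv:1902.06879.

\bibitem[CM19]{CM19} C.-Y. Chang and Y. Mishiba, \emph{On multiple polylogarithms in characteristic $p$: $v$-adic vanishing versus $\infty$-adic Eulerianness}, Int. Math. Res. Not. IMRN (2019), 923--947; arXiv:1511.03490.

\bibitem[CPY19]{CPY19} C.-Y. Chang, M. A. Papanikolas and J. Yu, \emph{An effective criterion for Eulerian multizeta values in positive characteristic}, J. Eur. Math. Soc. \textbf{21} (2019), 405--440; arXiv:1411.0124.

\bibitem[Ch20]{Ch20} Y.-T. Chen, \emph{Integrality of $v$-adic multiple zeta values}, arXiv:2001.01855.

\bibitem[Ch23]{Ch23} Y.-T. Chen, \emph{A $v$-adic variant of Anderson--Brownawell--Papanikolas linear independence criterion and its application}, arXiv:2308.05825.

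\bibitem[Chr79]{Chr79} G. Christol, \emph{Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret. Comput. Sci. \textbf{9} (1979), 141--145.

\bibitem[D06]{D06} L. Denis, \emph{Ind\'ependance alg\'ebrique de logarithmes en caract\'eristique $p$}, Bull. Austral. Math. Soc. \textbf{74} (2006), 461--470.

\bibitem[GN20]{GN20} N. Green and T. Ngo Dac, \emph{On log-algebraic identities for Anderson $t$-modules and characteristic $p$ multiple zeta values}, arXiv:2007.11060.

\bibitem[K59]{K59} E. R. Kolchin, \emph{Rational approximation to solutions of algebraic differential equations}, Proc. Amer. Math. Soc. \textbf{10} (1959), 238--244.

\bibitem[M26]{M26} D. Matsuzuki, \emph{Algebraic independence of $v$-adic Carlitz multiple polylogarithms via period interpretations}, arXiv:2611.25267.

\bibitem[NP21]{NP21} C. Namoijam and M. A. Papanikolas, \emph{Hyperderivatives of periods and quasi-periods for Anderson $t$-modules}, arXiv:2103.05836.

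\bibitem[P08]{P08} M. A. Papanikolas, \emph{Tannakian duality for Anderson--Drinfeld motives and algebraic independence of Carlitz logarithms}, Invent. Math. \textbf{171} (2008), 123--174.

\bibitem[St09]{St09} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Grad. Texts in Math. \textbf{254}, Springer, 2009.

\bibitem[Ts26]{Ts26} H.-C. Tsui, \emph{Graded structures of $v$-adic Carlitz multiple polylogarithms and $v$-adic multiple zeta values}, arXiv:2610.25063.

\bibitem[Go79]{Go79} D. Goss, \emph{$v$-adic zeta functions, $L$-series and measures for function fields}, Invent. Math. \textbf{55} (1979), 107--116.

\bibitem[Yu91]{Yu91} J. Yu, \emph{Transcendence and special zeta values in characteristic $p$}, Ann. of Math. (2) \textbf{134} (1991), 1--23.

\end{thebibliography}

\end{document}
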